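\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbA}{\mathbb A}
\newcommand{\cH}{\mathcal H}
\newcommand{\tH}{\widetilde{\mathcal H}}
\newcommand{\cX}{\mathcal X}
\newcommand{\rH}{\mathrm H}
\newcommand{\UU}{\mathsf U}
\newcommand{\LL}{\mathsf L}
\newcommand{\TT}{\mathsf T}
\newcommand{\mA}{\mathsf A}
\newcommand{\mB}{\mathsf B}
\newcommand{\mC}{\mathsf C}
\newcommand{\mO}{\mathsf O}
\newcommand{\mP}{\mathsf P}
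\newcommand{\mS}{\mathsf S}
\newcommand{\eps}{\epsilon}
\newcommand{\del}{\delta}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\re}{Re}

\title[Linking/Unlinking for CoHAs with Potential]{Quiver Linking/Unlinking for Cohomological Hall Algebras with Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Linking and unlinking are operations on quivers which preserve the DT generating series. Van Garderen lifted them to modules over the Cohomological Hall Algebra, and asked how they interact with the algebra structures and whether they extend to quivers with potential. We show that each operation gives a spectral sequence of algebras from the CoHA of the new quiver with potential to that of the old one, over the integers and for every stability condition. For linking the potential is arbitrary. For unlinking it has to avoid one of the two removed arrows, and we prove that this hypothesis cannot be dropped. For zero potential, unlinking gives an associated graded algebra of the CoHA and linking gives a resolution by a dg algebra. For general potentials there is no bound on the page at which the spectral sequences degenerate.
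\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The operations of \emph{linking} $Q\leadsto Q^\LL$ and \emph{unlinking} $Q\leadsto Q^\UU$ were introduced in \cite{EKL20} as part of the knots-quivers correspondence. They add or remove a two-cycle between two vertices $0,1$ of a quiver, and compensate with a new vertex $\star$ so that the DT generating series does not change:
\begin{equation}\label{eq:EKL}
  \bbA_{Q^\UU}\big|_{x_\star=x_0x_1}=\bbA_Q=\bbA_{Q^\LL}\big|_{x_\star=q^{-1/2}x_0x_1}.
\end{equation}
Van Garderen \cite{vG24} categorified these identities using the rational Cohomological Hall Algebra (CoHA) $\cH_Q$ of \cite{KS11}. He identifies the vector space $\cH_{Q^\UU}$ with the associated graded of a filtration of $\cH_Q$ by right ideals, and he makes $\cH_{Q^\LL}$ into a complex of $\cH_Q$-modules which resolves $\cH_Q$. The products on $\cH_{Q^\UU}$ and $\cH_{Q^\LL}$ do not enter into these results, and the potential is zero. Both points are raised as questions in \cite[\S1.3]{vG24}.

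In this paper we answer the two questions together. We work with arbitrary finite quivers and integral coefficients. We also allow any slope function, and write $\cH^\lambda_{Q,W}$ for the CoHA of semistable representations of slope $\lambda$ of a quiver with potential. It is defined by rapid decay cohomology as in \cite[\S\S4--5]{KS11}, and the trivial slope function gives the full CoHA $\cH_{Q,W}$. A tilde means that the product is twisted by an explicit sign, given in \eqref{eq:twistU} and \eqref{eq:twistL}.

\subsection{Unlinking}

Let $Q$ contain a two-cycle $c\colon0\to1$, $d\colon1\to0$. Each of its other arrows becomes a block matrix of arrows of $Q^\UU$. If a potential $W$ does not contain $c$, we obtain a potential $W^\UU$ by substituting these block matrices, together with $\left(\begin{smallmatrix}0&0\\0&1\end{smallmatrix}\right)$ for $d$. By symmetry the roles of $c$ and $d$ can be exchanged.

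\begin{introthm}[Theorem \ref{thm:U}]\label{A}
For every potential $W$ not containing $c$ and every slope function, there is a spectral sequence of algebras
\[
  E_1=\tH^\lambda_{Q^\UU,W^\UU}\ \Longrightarrow\ \cH^\lambda_{Q,W}.
\]
\end{introthm}

Without a potential all the differentials vanish.

\begin{introthm}[Theorem \ref{thm:U0}]\label{B}
For every slope function, $\cH_Q^\lambda$ has a multiplicative filtration with an isomorphism of algebras $\gr\cH^\lambda_Q\cong\tH^\lambda_{Q^\UU}$.
\end{introthm}

For trivial stability this is the filtration of \cite[Theorem B]{vG24}, up to reindexing. In particular the right ideals found there are two-sided for every quiver.

\subsection{Linking}

Any potential $W$ on $Q$ gives a potential $W^\LL$ on $Q^\LL$, again by substituting block matrices. Here no hypothesis is needed.

\begin{introthm}[Theorem \ref{thm:L}]\label{C}
For every potential $W$ and every slope function, there is a spectral sequence of algebras
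\[
  E_1=\tH^\lambda_{Q^\LL,W^\LL}\ \Longrightarrow\ \cH^\lambda_{Q,W}.
\]
\end{introthm}

Without a potential only the first differential is nonzero.

\begin{introthm}[Theorem \ref{thm:L0}, Proposition \ref{prop:formula}]\label{D}
For every slope function, the divided difference operator \eqref{eq:D} makes $\tH^\lambda_{Q^\LL}$ into a dg algebra, and multiplication by a resultant is a quasi-isomorphism of dg algebras $\cH^\lambda_Q\to\tH^\lambda_{Q^\LL}$.
\end{introthm}

In particular $\cH_{Q^\LL}$ is a complex of $\cH_Q$-bimodules quasi-isomorphic to $\cH_Q$. The differential is not the one in \cite[Theorems C and D]{vG24}, as it raises the dimension at $\star$ instead of lowering it.

For trivial stability, Theorem \ref{C} also holds for the critical CoHA defined by vanishing cycles. So does Theorem \ref{A} when $W$ contains neither $c$ nor $d$; see Proposition \ref{prop:crit}.

\subsection{Obstructions}

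One could hope to remove the hypothesis in Theorem \ref{A} by a better choice of potential on $Q^\UU$, or to extend the degeneration in Theorems \ref{B} and \ref{D} to nonzero potentials. Neither is possible.

\begin{introthm}[Theorems \ref{thm:nogo} and \ref{thm:long}]\label{E}
\leavevmode
\begin{enumerate}
\item There is a quartic potential $W$ on the doubled $A_3$ quiver such that no potential $W'$ on $Q^\UU$ satisfies $\bbA_{Q^\UU,W'}|_{x_\star=x_0x_1}=\bbA_{Q,W}$, and none gives a spectral sequence as in Theorem \ref{A}.
\item For every $n\geq1$ there are quivers with potential for which the $n$-th differentials in Theorems \ref{A} and \ref{C} are nonzero.
\end{enumerate}
\end{introthm}

\subsection{Method and related work}

We start from the observation in \cite{vG24} that unlinking comes from stratifying by the rank of $d$. The rank is not additive in extensions, and the comparison of the strata with the moduli of $Q^\UU$ is only a homotopy equivalence, which need not respect semistability. We remove both difficulties by passing to the real subspace $c=d^*$, which turns out to compute the same CoHA. Linking then arises in the same way, from the classical stratification of the ball $\|d\|\leq1$ by the multiplicity of the singular value $1$.

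Stratification spectral sequences were used to prove dilogarithm identities by Rim\'anyi \cite{Rim13}, and in rapid decay cohomology by Allman--Rim\'anyi \cite{AR17}. Restriction to the locus where $d$ is invertible underlies the edge contraction homomorphism of Li--Ren \cite{LR24}. Dotsenko--Feigin--Kucharski--Reineke \cite{DFKR24} proved analogues of Theorems \ref{B} and \ref{D} for a different, quadratic, algebra of a symmetric quiver, with the roles of linking and unlinking reversed. We do not address the third question of \cite{vG24}, which asks for a duality between the two settings.

\section{Preliminaries}

\subsection{Quiver moduli}\label{ssec:moduli}

For $\del\in\N Q_0$ let $R_\del=R_\del(Q)$ be the space of representations on the Hermitian vector spaces $V_i=\C^{\del_i}$. We use the same letter for an arrow and its matrix, and write $e_i$ for the basis of $\N Q_0$. Equivariant cohomology is unchanged if $\GL_\del$ is replaced by $K_\del=\prod_iU(\del_i)$, and we put $\Lambda_\del=\rH^\bullet(BK_\del,\Z)$. A \emph{potential} $W$ is a finite linear combination of cycles of positive length. We write $w=\re\tr W$ for the resulting real function on $R_\del$.

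A \emph{slope function} is a quotient $\mu$ of two real linear forms on $\Z Q_0$, with denominator positive on each $e_i$. It defines open subsets $R^\sst_\del\subset R_\del$ of semistable representations. For a sequence $\tau=(\del^1,\dots,\del^r)$ of nonzero vectors with sum $\del$, let $K_\tau=\prod_iK_{\del^i}$. Let $E_\tau\subset R_\del$ consist of the block upper triangular representations with semistable diagonal blocks. There are maps
\begin{equation}\label{eq:corr}
  p\colon E_\tau\to\prod_iR^\sst_{\del^i},\qquad \pi\colon K_\del\times_{K_\tau}E_\tau\to R_\del,
\end{equation}
where $p$ is a complex vector bundle and $K_\del/K_\tau$ is a flag variety. If the slopes $\mu(\del^i)$ are equal, $\pi$ is a proper map to $R_\del^\sst$. If they strictly decrease, $\pi$ is a homeomorphism onto a Harder--Narasimhan (HN) stratum. These strata partition $R_\del$, and can be ordered so that their initial unions are closed \cite{Rei03}.

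\subsection{Homology and CoHA}

Let $K$ be a compact connected Lie group. By a $K$-space we mean a space equivariantly homeomorphic to a locally closed invariant subset $S$ of a real representation $V$. Its equivariant Borel--Moore homology is the cohomology with supports $\rH^K_n(S)=\rH_{K,S}^{\dim V-n}(V,\Z)$, and we write $|\alpha|=n$ for its elements. For a continuous invariant function $w$ we put
\[
  \rH^K(S,w)=\varinjlim_{t\to\infty}\rH^K_\bullet(S\cap\{w\geq-t\}).
\]
These groups inherit proper pushforward, open restriction, the long exact sequence of a closed subset, and the pullback isomorphism along a complex vector bundle. They also have external products, with the function $w'+w''$ on $S'\times S''$. We need two further standard operations.
\begin{itemize}
\item For a closed connected subgroup $L\subset K$ and an orientation of $K/L$, there is an induction isomorphism $\ind\colon\rH^L(S,w)\to\rH^K(K\times_LS,w)$ of degree $\dim K/L$. It is transitive in the subgroup.
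\item For an equivariant map $s\colon S\to N$ to an oriented representation, the cap product with the Thom class is a map $s^!\colon\rH^K(S,w)\to\rH^K(s^{-1}(0),w)$ of degree $-\dim N$.
\end{itemize}
They commute with the previous operations and with each other, subject to the Koszul sign rule. For external products our convention is $(\phi'\times\phi'')(\alpha\times\beta)=(-1)^{|\phi''||\alpha|}\phi'\alpha\times\phi''\beta$.

The group $\cH^\sst_{Q,W,\del}=\rH^{K_\del}(R^\sst_\del,w)$ is the rapid decay cohomology $\rH^\bullet_{\GL_\del}(R_\del^\sst,\{w\ll0\})$. The CoHA $\cH^\lambda_{Q,W}$ is the sum of these groups over $\del=0$ and all $\del$ of slope $\lambda$. Its product is
\begin{equation}\label{eq:product}
  \alpha\beta=\pi_*\ind p^*(\alpha\times\beta),
\end{equation}
where $\tau=(\del',\del'')$ and the flag variety is oriented by its tangent space $\bigoplus_i\Hom(V'_i,V''_i)$. Throughout, one prime refers to the left factor $\alpha$ and two primes to the right factor $\beta$. As in \cite{vG24}, the \emph{degree} of a class is its cohomological degree plus the Euler form $\chi_Q(\del,\del)$.

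We say that a linear map $\phi$ is \emph{multiplicative with sign $s$} if $\phi(\alpha)\phi(\beta)=(-1)^s\phi(\alpha\beta)$. Our spectral sequences are graded by $\del$, have finitely many columns for each $\del$, and have $\Lambda_\del$-linear differentials $\partial_r$ of degree $1$. In a \emph{spectral sequence of algebras}, each $\partial_r$ is moreover a graded derivation, $E_{r+1}=\rH(E_r)$ as algebras, and $E_\infty$ is the associated graded algebra of a multiplicative filtration on the limit.

\subsection{Zero potential}

If $W=0$ then $\cH_{Q,\del}=\Lambda_\del$ is the ring of polynomials symmetric in sets of variables $X_i$ of sizes $\del_i$. Put $(A|B)=\prod_{a\in A,\,b\in B}(b-a)$. By \cite[Theorem 2]{KS11},
\begin{equation}\label{eq:shuffle}
  fg=\sum_{X_i=X_i'\sqcup X_i''}f(X')\,g(X'')\,\frac{\prod_{a\colon i\to j}(X_i'|X_j'')}{\prod_i(X_i'|X_i'')}.
\end{equation}

\begin{lem}[{cf.\ \cite[\S\S5--6]{FR18}}]\label{lem:HN}
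The group $\cH^\sst_{Q,\del}$ is free, lies in even cohomological degrees, and is a quotient of $\cH_{Q,\del}$. For any graded sections of these quotient maps, multiplication gives an isomorphism
\[
  \bigoplus_{\substack{\del^1+\dots+\del^r=\del,\ r\geq2\\ \mu(\del^1)>\dots>\mu(\del^r)}}\cH^\sst_{Q,\del^1}\otimes\dots\otimes\cH^\sst_{Q,\del^r}\ \xrightarrow{\ \sim\ }\ \ker\big(\cH_{Q,\del}\to\cH^\sst_{Q,\del}\big).
\]
\end{lem}

\begin{proof}
We recall the argument, which is an induction on $\del$. The central torus $U(1)^r\subset K_\tau$ acts on the normal bundle of the HN stratum through the primitive characters $t_j/t_i$. By \cite[Proposition 13.4]{AB83} the stratification is equivariantly perfect over every field, which gives the first assertion. The kernel is then filtered by the homologies of the unstable strata, which are the displayed tensor products. A product of lifts of type $\tau$ is supported on the closure of the stratum of type $\tau$, and restricts to the corresponding tensor on that stratum because the HN filtration is unique. So multiplication is triangular with invertible diagonal blocks.
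\end{proof}

\section{Unitary models}

In this section we compute the CoHA on certain real subsets of the representation spaces, and show how a stratification of such a subset interacts with the product.

\subsection{Models}

\begin{defn}
A \emph{model} $\mC$ on $(Q,W)$ consists of a set of \emph{special} arrows and of locally closed $K_\del$-invariant subsets $\mC_\del\subset R_\del$, defined by a condition on the special arrows. We require that a block upper triangular representation lies in $\mC$ if and only if its diagonal blocks lie in $\mC$ and its special arrows are block diagonal.
\end{defn}

Put $\mC^\sst_\del=\mC_\del\cap R_\del^\sst$. The map $p\colon E_\tau\cap\mC_\del\to\prod_i\mC^\sst_{\del^i}$ is still a complex vector bundle. Hence \eqref{eq:product} defines a product on the sum $\cH^\lambda(\mC)$ of the groups $\rH^{K_\del}(\mC_\del^\sst,w)$. If $R^\circ_\del$ is the space of matrices of the non-special arrows, we give $\alpha$ the degree
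\begin{equation}\label{eq:degree}
  \dim_\C R^\circ_\del+\dim K_\del-|\alpha|.
\end{equation}
The model $R$ without special arrows gives back $\cH^\lambda_{Q,W}$ with its grading.

For a two-cycle $c\colon0\to1$, $d\colon1\to0$, or a loop $h$ at a vertex $\star$, we use the following models. Here $\|\cdot\|$ is the operator norm.
\begin{gather*}
  \mA=\{c=d^*\},\qquad \mB=\{c=d^*,\ \|d\|\leq1\},\qquad \mB^\circ=\{c=d^*,\ \|d\|<1\},\\
  \mO=\{c=d=0\},\qquad \mP=\{h\text{ Hermitian and positive definite}\}.
\end{gather*}
We orient the space $\mathfrak u(n)$ of skew-Hermitian matrices by the diagonal entries, in order, and the complex entries above the diagonal. Its Thom class is taken to be the corresponding product.

\begin{prop}\label{prop:models}
The following maps are graded $\Lambda_\del$-linear isomorphisms for every slope function.
\begin{enumerate}
\item[(a)] If $W$ does not contain $c$, the map $(c-d^*)^!\colon\cH^\lambda_{Q,W}\to\cH^\lambda(\mA)$. It is multiplicative with sign $\del_0'\del_1''$.
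\item[(b)] If $W$ contains neither $c$ nor $d$, the restriction $\cH^\lambda(\mA)\to\cH^\lambda(\mB^\circ)$ and the pushforward $\cH^\lambda(\mO)\to\cH^\lambda(\mB)$. They are multiplicative.
\item[(c)] If $W$ does not contain $h$, the map $\cH^\lambda_{Q,W}\to\cH^\lambda(\mP)$ given by $(h-h^*)^!$ followed by restriction. It is multiplicative with sign $|\alpha|\del''_\star$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\phi$ be one of these maps, and let $\mC$ be its source model. It is $\Lambda_\del$-linear and preserves \eqref{eq:degree}. It is defined over any locally closed invariant subset of $R_\del$, and it commutes with the long exact sequences up to sign.

\emph{Block matrices.} For any $\tau$, the isomorphism
\begin{equation}\label{eq:Phi}
  \ind p^*\colon\rH^{K_\tau}\Big(\prod_i\mC^\sst_{\del^i},\sum_iw\Big)\longrightarrow\rH^{K_\del}\big(K_\del\times_{K_\tau}(E_\tau\cap\mC_\del),w\big)
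\end{equation}
intertwines $\phi\times\dots\times\phi$ with $\phi$ up to sign. In (b) this is base change, and there is no sign.

In (a), the diagonal blocks of $c-d^*$ on $E_\tau$ are pulled back along $p$. The other blocks are $c_{ij}$ and $-d_{ij}^*$ for $i<j$. These are real linear coordinates on the part of the fibre of $p$ belonging to $c$ and $d$, so capping with their Thom class undoes the pullback in those directions. For $r=2$ the sign is the effect on orientations of the antilinear map $d_{12}\mapsto-d_{12}^*$, which is $(-1)^{\del_0'\del_1''}$.

In (c), the entries of $h-h^*$ above the diagonal blocks are the fibre coordinates $h_{ij}$, with their complex orientation. The same argument applies and gives no sign.

Now take $r=2$ with equal slopes and apply $\pi_*$. This proves the multiplicativity statements. The sign in (c) is the Koszul sign, since $\dim\mathfrak u(n)\equiv n\bmod 2$.

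\emph{Bijectivity.} We show by induction on $\sum_i\del_i$ that $\phi$ is an isomorphism on
\[
  \rH^{K_\del\times K}(\mC_\del^\sst\times S,\,w+v)
\]
for all $\del$, of any slope, and for every auxiliary $K$-space $S$ with an invariant function $v$.

First replace $\mC_\del^\sst$ by $\mC_\del$. In (a), the function $w+v$ does not depend on the coordinate $c-d^*$ when all arrows other than $c$ are held fixed, so $\phi$ is a Thom isomorphism. In (c) we have a Thom isomorphism followed by restriction from a vector space factor to a nonempty open convex subset. The first map in (b) is another such restriction, and the second is induced by a proper homotopy equivalence. All of these are isomorphisms.

On an unstable HN stratum, \eqref{eq:Phi} identifies $\phi$ up to sign with a composite of $r\geq2$ maps. Each of them applies $\phi$ to a single factor $\mC^\sst_{\del^i}$. They are isomorphisms by induction, because the other factors can be absorbed into $S$. The five lemma shows that $\phi$ is an isomorphism on the unstable locus, and hence on its complement.
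\end{proof}

\subsection{Splitting a quiver}\label{ssec:split}

Let $P$ be a quiver with distinct vertices $0,1$. Its \emph{splitting} $\widehat P$ has vertex set $P_0\sqcup\{\star\}$. We write $X,Y,T$ for the vector spaces at $0,1,\star$, and put
\[
  V_0=X\oplus T,\qquad V_1=Y\oplus T.
\]
The arrows of $\widehat P$ are the blocks of the arrows of $P$ with respect to these decompositions. Thus $R_\eps(\widehat P)=R_{u(\eps)}(P)$, where $u$ is the linear map with $u(e_\star)=e_0+e_1$ and $u(e_i)=e_i$ otherwise. We always write $\del=u(\eps)$, and we use the slope function $\mu\circ u$ on quivers with the vertex $\star$.

The group $K_\eps$ is the stabiliser in $K_\del$ of $0\oplus1_T\colon V_1\to V_0$, and restriction makes $\Lambda_\eps$ into a $\Lambda_\del$-algebra. The quotient $K_\del/K_\eps$ is the manifold of partial isometries $V_1\to V_0$ of rank $\eps_\star$. We orient it by its tangent space
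\begin{equation}\label{eq:tangent}
  \mathfrak u(T)\oplus\Hom(Y,T)\oplus\Hom(T,X).
\end{equation}

\begin{lem}\label{lem:sub}
Let $d=b\oplus h\colon Y\oplus T\to X\oplus T$, where $h$ is positive definite and no eigenvalue of $h$ is a singular value of $b$. The pairs of subspaces $(V_0',V_1')$ preserved by $d$ and $d^*$ are exactly the pairs $(X'\oplus T',Y'\oplus T')$ such that $b,b^*$ preserve $(X',Y')$ and $h$ preserves $T'$.
\end{lem}

\begin{proof}
The subspace $V_1'$ is preserved by $d^*d=b^*b\oplus h^2$, whose two blocks have disjoint spectra. So $V_1'=Y'\oplus T_1'$, where $T_1'$ is preserved by $h^2$ and hence by $h$. In the same way $V_0'=X'\oplus T_0'$. Applying $d$ and $d^*$ gives $T_1'=hT_1'\subset T_0'=hT_0'\subset T_1'$. The rest is clear.
\end{proof}

\subsection{Stratifications}

Let $\mC$ be a model whose non-special arrows form the quiver $P$. Let $\mS$ be a model, on another quiver with potential, whose non-special arrows form $\widehat P$.

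\begin{defn}
A \emph{slicing} of $\mC$ by $\mS$ consists of invariant functions $k\colon\mC_\del\to\{0,\dots,\min(\del_0,\del_1)\}$ and $K_\eps$-equivariant maps $j\colon\mS_\eps\to\mC_\del$ with the following properties.
\begin{enumerate}
\item[(S1)] The functions $k$ are additive on block triangular representations. They are either all lower or all upper semicontinuous.
\item[(S2)] We have $w\circ j=w$, and $j$ induces a homeomorphism $K_\del\times_{K_\eps}\mS_\eps\to\{k=\eps_\star\}$.
\item[(S3)] The subrepresentations of $j(\sigma)$ are exactly the tuples $(X'\oplus T',Y'\oplus T',\dots)$ for which $(X',Y',T',\dots)$ is a subrepresentation of $\sigma$.
\item[(S4)] On block triangular representations, $j$ acts as $j$ on each diagonal block and as a complex linear isomorphism on the fibres of $p$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:slicing}
A slicing gives a spectral sequence of algebras converging to $\cH^\lambda(\mC)$. Induction is a graded $\Lambda_\del$-linear isomorphism $\cH^\lambda(\mS)\to E_1$, which is multiplicative with sign
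\[
  \del_0'\del_1''+\eps_0'\eps_1''+|\alpha|\eps''_\star .
\]
The differential $\partial_r$ lowers $\eps_\star$ by $r$ if $k$ is lower semicontinuous, and raises it by $r$ if $k$ is upper semicontinuous.
\end{prop}

\begin{proof}
Filter $\mC^\sst_\del$ by the closed subsets $\{k\leq m\}$ or $\{k\geq m\}$, and take the spectral sequence of this filtration. By (S2) and (S3) the strata are $K_\del\times_{K_\eps}\mS^\sst_\eps$. So induction identifies $\cH^\lambda(\mS)$ with $E_1$, and it preserves \eqref{eq:degree}.

Filter $\mC^\sst_{\del'}\times\mC^\sst_{\del''}$ by $k'+k''$. The external product is a pairing of spectral sequences satisfying the Leibniz rule, as one sees by filtering a multiplicative flabby resolution by supports. By (S1) the maps $p^*$, $\ind$ and $\pi_*$ in \eqref{eq:product} respect the filtrations, so they are morphisms of spectral sequences of even degree. We therefore have a spectral sequence of algebras, whose product on $E_1$ is obtained by restricting \eqref{eq:corr} to the strata.

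Put $L=K_{\del'}\times K_{\del''}$ and $M=K_{\eps'}\times K_{\eps''}$, and let $Z=E_{(\eps',\eps'')}\cap\mS_\eps$. By (S2) and (S4), the preimage under $p$ of the product of the strata indexed by $\eps'$ and $\eps''$ is $L\times_MZ$. By transitivity of induction, both
\[
  (-1)^{|\alpha|\eps''_\star}\ind(\alpha)\ind(\beta)\qquad\text{and}\qquad\ind(\alpha\beta)
\]
are obtained by pulling $\alpha\times\beta$ back to $Z$, inducing from $M$ to $K_\del$, and pushing forward along $K_\del\times_MZ\to K_\del\times_{K_\eps}\mS^\sst_\eps$. Here we used that $\dim K_{\del''}/K_{\eps''}\equiv\eps''_\star\bmod2$. The only difference is the orientation of $K_\del/M$, which comes from $M\subset L\subset K_\del$ in the first case and from $M\subset K_\eps\subset K_\del$ in the second.

To compare these orientations, let $U(1)$ scale all the doubly primed spaces. Its fixed part in the tangent space of $K_\del/M$ is the tangent space of $K_{\del'}/K_{\eps'}\times K_{\del''}/K_{\eps''}$, which has the product orientation in both cases. The complement has a unique complex structure for which $U(1)$ acts with weight $1$. The flag varieties $K_\del/L$ and $K_\eps/M$ are oriented by this structure. The summands of \eqref{eq:tangent} carrying the opposite complex structure are
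\[
  \Hom(T'',T'),\qquad\Hom(Y'',T'),\qquad\Hom(T'',X').
\]
Their complex dimensions add up to $\del_0'\del_1''-\eps_0'\eps_1''$, which gives the stated sign.
\end{proof}

\section{Unlinking}

In this section $Q$ has a two-cycle $c\colon0\to1$, $d\colon1\to0$ between distinct vertices, and $Q^\circ$ is obtained by deleting these two arrows.

\subsection{The unlinked quiver with potential}

\begin{defn}
The \emph{unlinked quiver} $Q^\UU$ is the splitting of $Q^\circ$ together with one more loop $h$ at $\star$. If $W$ does not contain $c$, then $W^\UU$ is the trace of the matrix obtained from $W$ by replacing each arrow of $Q^\circ$ by its block matrix and $d$ by $0\oplus1_T$.
\end{defn}

This is the quiver of \cite[Definition 3.1]{vG24}, where $h$ is called $c_\star^\star$. We write $\tH^\lambda_{Q^\UU,W^\UU}$ for its CoHA with the product
\begin{equation}\label{eq:twistU}
  (\alpha,\beta)\mapsto(-1)^{\eps_0'\eps_1''}\alpha\beta.
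\end{equation}

\begin{lem}\label{lem:sliceU}
The function $k=\rk d$ is part of a slicing of the model $\mA$ on $(Q,W)$ by the model $\mP$ on $(Q^\UU,W^\UU)$.
\end{lem}

\begin{proof}
Write points of $\mA_\del$ as $(\rho,d)$ and points of $\mP_\eps$ as $(\rho,h)$, with $\rho\in R_\del(Q^\circ)$. Let $g_h\in\GL_\del$ act by $1_X\oplus h$ on $V_0$ and by the identity at the other vertices. Define
\[
  j(\rho,h)=(g_h\rho,\ 0\oplus h).
\]
The rank is lower semicontinuous, and it is additive because $d$ is special. This gives (S1).

If we forget $c$, then $j(\rho,h)$ is the translate of $(\rho,0\oplus1_T)$ by $g_h$. Hence $\tr W\circ j=\tr W^\UU$. The partial isometry in the polar decomposition of $d$ defines a continuous equivariant map $\{k=\eps_\star\}\to K_\del/K_\eps$, and $j$ is a homeomorphism onto its fibre over the base point. This proves (S2).

Property (S3) follows from Lemma \ref{lem:sub} with $b=0$, since $g_h$ preserves all the subspaces listed there. Finally, $g_{h'\oplus h''}=g_{h'}\oplus g_{h''}$ gives (S4).
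\end{proof}

\begin{thm}\label{thm:U}
If $W$ does not contain $c$, there is a spectral sequence of algebras $E_1=\tH^\lambda_{Q^\UU,W^\UU}\Rightarrow\cH^\lambda_{Q,W}$, in which $\partial_r$ lowers $\eps_\star$ by $r$.
\end{thm}

\begin{proof}
Lemma \ref{lem:sliceU} and Proposition \ref{prop:slicing} give a spectral sequence converging to $\cH^\lambda(\mA)$. Composing Proposition \ref{prop:models}(c) with induction gives an isomorphism $\cH^\lambda_{Q^\UU,W^\UU}\to E_1$. It is multiplicative with sign
\[
  |\alpha|\eps_\star''+\del_0'\del_1''+\eps_0'\eps_1''+(|\alpha|+\eps'_\star)\eps''_\star\ \equiv\ \del_0'\del_1''+\eps_0'\eps_1''+\eps'_\star\eps''_\star .
\]
Rescaling it by $(-1)^{\binom{\eps_\star}{2}}$ removes the last term. Now twist the product on every page, and on the limit, by $(-1)^{\del_0'\del_1''}$. The differentials remain derivations because they preserve $\del$. The first page acquires the product \eqref{eq:twistU}, and the limit becomes $\cH^\lambda_{Q,W}$ by Proposition \ref{prop:models}(a).
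\end{proof}

\subsection{The associated graded algebra}

Let $F_0\subset F_1\subset\cdots$ be the filtration on the limit in Theorem \ref{thm:U}. It satisfies $F_\ell F_m\subset F_{\ell+m}$. When $W=0$ we also write $X,Y,T$ for the sets of variables at the vertices $0,1,\star$, and we suppress the other variables.

\begin{thm}\label{thm:U0}
For $W=0$ there is an isomorphism of algebras $\gr^F\cH_Q^\lambda\cong\tH^\lambda_{Q^\UU}$. For trivial stability, $F_\ell$ consists of the polynomials with $f(X\cup T,Y\cup T)=0$ for $|T|=\ell+1$, and the isomorphism on $F_\ell/F_{\ell-1}$ is
\[
  f\mapsto\pm f(X\cup T,Y\cup T)/(Y|X),\qquad|T|=\ell .
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem:HN}, $\cH^\lambda_{Q^\UU}$ lies in even Borel--Moore degrees. The isomorphism with $E_1$ shifts these by $\dim K_\del/K_\eps-\eps_\star^2$, which is even. Hence all differentials vanish.

For trivial stability, $\mA_\del$ is a vector space and the stratum of rank $\ell$ is a submanifold with normal bundle $\Hom(Y,X)$. Restriction of cohomology classes to this stratum is the specialisation $f(X\cup T,Y\cup T)$ with $|T|=\ell$. It vanishes on $F_{\ell-1}$. On $F_\ell$ it is, up to sign, the image of $f$ in $E_1$ multiplied by the Euler class $(Y|X)$. This proves the formula. It also shows that an element of $F_m\setminus F_{m-1}$ has a nonzero specialisation for $|T|=m$, and therefore for all smaller $T$. The description of $F_\ell$ follows.
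\end{proof}

For trivial stability the map in Proposition \ref{prop:models}(a) is a Thom isomorphism over each rank locus. So the right ideals of \cite[Theorem B]{vG24} are $\mathcal R_p=\bigoplus_\del F_{\del_1-p}\cH_{Q,\del}$, and we find that $\mathcal R_p\mathcal R_{p'}\subset\mathcal R_{p+p'}$.

\section{Linking}

In this section $(Q,W)$ is any quiver with potential, with two distinct vertices $0,1$. We write $Q^\TT$ for the quiver obtained by adding a two-cycle $c\colon0\to1$, $d\colon1\to0$.

\subsection{The linked quiver with potential}

\begin{defn}
The \emph{linked quiver} $Q^\LL$ is the splitting $\widehat Q$ together with a two-cycle $b'\colon0\to1$, $b\colon1\to0$. The potential $W^\LL$ is the trace of the matrix obtained from $W$ by replacing each arrow by its block matrix.
\end{defn}

This is the quiver of \cite[Definition 4.1]{vG24}. We write $\tH^\lambda_{Q^\LL,W^\LL}$ for its CoHA with the product
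\begin{equation}\label{eq:twistL}
  (\alpha,\beta)\mapsto(-1)^{\del_0'\del_1''+|\alpha|\eps''_\star}\alpha\beta .
\end{equation}

\begin{lem}\label{lem:sliceL}
The function $k=\dim\ker(1-d^*d)$ is part of a slicing of the model $\mB$ on $(Q^\TT,W)$ by the model $\mB^\circ=\{b'=b^*,\ \|b\|<1\}$ on $(Q^\LL,W^\LL)$.
\end{lem}

\begin{proof}
For $\rho\in R_\del(Q)$ define $j(\rho,b)=(\rho,\ b\oplus1_T)$. The function $k$ is upper semicontinuous and additive on block diagonal matrices, which gives (S1). Property (S4) and the equality $w\circ j=w$ are clear, and (S3) is Lemma \ref{lem:sub} with $h=1$.

Composing $d$ with the orthogonal projection onto $\ker(1-d^*d)$ gives a continuous equivariant map $\{k=\eps_\star\}\to K_\del/K_\eps$. On its fibre over the base point, $\ker(1-d^*d)=T$ and both $d$ and $d^*$ are the identity on $T$. So $d=b\oplus1_T$, where $\|b\|\leq1$ and $1$ is not a singular value of $b$. The fibre is therefore the image of $j$, which proves (S2).
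\end{proof}

\begin{thm}\label{thm:L}
There is a spectral sequence of algebras $E_1=\tH^\lambda_{Q^\LL,W^\LL}\Rightarrow\cH^\lambda_{Q,W}$, in which $\partial_r$ raises $\eps_\star$ by $r$. The parity of $\alpha$ in the Leibniz rule is $|\alpha|+\eps_\star$.
\end{thm}

\begin{proof}
Apply Proposition \ref{prop:slicing} to Lemma \ref{lem:sliceL}. By Proposition \ref{prop:models}(b) the limit is $\cH^\lambda(\mB)\cong\cH^\lambda(\mO)=\cH^\lambda_{Q,W}$. Parts (a) and (b) of the same proposition, applied to $Q^\LL$, give an isomorphism $\cH^\lambda_{Q^\LL,W^\LL}\to\cH^\lambda(\mB^\circ)$ which is multiplicative with sign $\eps_0'\eps_1''$. Adding the sign of Proposition \ref{prop:slicing} gives \eqref{eq:twistL}. Induction changes the parity of the Borel--Moore degree by $\eps_\star$.
\end{proof}

\subsection{A resolution by a dg algebra}

Now let $W=0$. For a fixed $\del$, write $C_\del$ and $C_\del^\sst$ for the complexes $(E_1,\partial_1)$ without and with stability. Thus $C^k_\del=\Lambda_\eps$, where $u(\eps)=\del$ and $\eps_\star=k$. The edge map $\cH_{Q,\del}\to C^0_\del$ is the pushforward from the centre of the open ball, so it is multiplication by the resultant $(Y|X)$.

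\begin{thm}\label{thm:L0}
For every slope function, the edge map $\cH^\lambda_Q\to(\tH^\lambda_{Q^\LL},\partial_1)$ is a quasi-isomorphism of dg algebras.
\end{thm}

\begin{proof}
It is a map of dg algebras by Theorem \ref{thm:L}, so only exactness has to be shown.

\emph{Trivial stability.} We adapt an argument of Atiyah \cite[Lecture 7]{Ati74}. Let $M_k$ be the equivariant Borel--Moore homology of the locus in $\mB_\del$ where $\dim\ker(1-d^*d)\geq k$. Then $M_0\cong\Lambda_\del$, and there are long exact sequences of $\Lambda_\del$-modules
\[
  \cdots\to M_{k+1}\to M_k\to C_\del^k\to M_{k+1}\to\cdots .
\]
If the two copies of $T$ are given independent variables, we obtain a polynomial ring which is finite and free over $\Lambda_\del$. The ring $C^k_\del$ is its quotient by a regular sequence of length $k$, namely the differences of the elementary symmetric functions in the two copies. So $C_\del^k$ is a finite $\Lambda_\del$-module of projective dimension at most $k$, supported in codimension $k$. It follows that $M_{k+1}$ is finite and supported in codimension at least $k+1$.

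Suppose that $M_k$ has projective dimension at most $k$, which is true for $k=0$. The ring $\Lambda_\del$ is regular, so by the Auslander--Buchsbaum formula the associated primes of $M_k$ have height at most $k$. The map $M_{k+1}\to M_k$ is therefore zero, and
\[
  0\to M_k\to C^k_\del\to M_{k+1}\to0
\]
is exact. Hence $M_{k+1}$ has projective dimension at most $k+1$, and the induction continues. Splicing these sequences shows that $0\to\cH_{Q,\del}\to C^0_\del\to C^1_\del\to\cdots$ is exact.

\emph{General stability.} Restriction $C_\del\to C_\del^\sst$ is a chain map compatible with the edge maps, and it is surjective by Lemma \ref{lem:HN}. Assume by induction that the theorem holds for all $\del'<\del$, of any slope. Then $C^\sst_{\del'}$ is a bounded complex of free abelian groups with free cohomology. It is therefore the direct sum of $\cH^\sst_{Q,\del'}$ and a contractible complex of free groups.

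Choose a section of $\cH_{Q,\del'}\to\cH^\sst_{Q,\del'}$. The contractible summand is a projective complex, so this extends to a section of $C_{\del'}\to C^\sst_{\del'}$ which is a graded chain map. Apply Lemma \ref{lem:HN} to $Q$ and to $Q^\LL$ with these sections. Since $\partial_1$ is a derivation and the edge map is multiplicative, it identifies
\[
  \ker(\cH_{Q,\del}\to\cH^\sst_{Q,\del})\longrightarrow\ker(C_\del\to C_\del^\sst)
\]
with a direct sum of tensor products of the homotopy equivalences $\cH^\sst_{Q,\del^i}\to C^\sst_{\del^i}$. This map is thus a quasi-isomorphism. So is $\cH_{Q,\del}\to C_\del$, and the five lemma completes the induction.
\end{proof}

The differential has a closed formula. It suffices to give it on $C_\del$, of which $C_\del^\sst$ is a quotient.

\begin{prop}\label{prop:formula}
Up to one global sign, $\partial_1$ is the operator
\begin{equation}\label{eq:D}
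  (Df)(X,Y,T)=\sum_{t\in T}\frac{f(X\cup t,\ Y\cup t,\ T\setminus t)}{(t\,|\,T\setminus t)}.
\end{equation}
\end{prop}

\begin{proof}
The operator $D$ is a specialisation followed by a divided difference. It preserves integral polynomials and is $\Lambda_\del$-linear. The kernel in \eqref{eq:shuffle} for $Q^\LL$ is the product of
\[
  \frac{(X'|Y'')(Y'|X'')}{(X'|X'')(Y'|Y'')(T'|T'')}
\]
and a factor which involves $X,Y,T$ only through $X'\cup T'$, $Y'\cup T'$, $X''\cup T''$ and $Y''\cup T''$. In $D(fg)$, the terms in which the two copies of $t$ go to different factors vanish because of the numerator. In the remaining terms the factors involving these copies cancel in the fraction. The terms in which both copies go to $f$ sum to $(Df)g$. Since $(t|T')=(-1)^{\eps_\star'}(T'|t)$, the other terms sum to $(-1)^{\eps'_\star}f(Dg)$. So $D$ is a derivation. The same holds for the product \eqref{eq:twistL}, because $D$ preserves $\del$.

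On $\cH_{Q^\LL,e_0+e_1}$ both $\partial_1$ and $D$ are surjective $\Z[x,y]$-linear maps $\Z[x,y]\to\Z[t]$. We can therefore choose the sign so that the derivation $\Delta=\partial_1\mp D$ vanishes there. It also vanishes whenever $\eps_0\eps_1=0$, as its target is then zero.

Fix $\eps$ with $\eps_0\eps_1\neq0$, and put $\eps^+=\eps-e_0-e_1+e_\star$. Let $J\subset\Lambda_\eps$ be spanned by the products of one element of dimension $e_0+e_1$ with elements whose dimensions are basis vectors, taken in a fixed order. Then $\Delta(J)=0$. By \eqref{eq:shuffle}, $J$ is the ideal of symmetrisations of $g\zeta$, where $g$ is any polynomial. Here $\zeta$ is a fixed product of integer powers of differences of variables, in which $x_1-y_1$ does not occur and the denominators only involve variables at the same vertex.

Take a complex point of $\Spec\Lambda_{\eps^+}$ at which all variables are distinct, and let $z$ be its image in $\Spec\Lambda_\del$. At any point of $\Spec\Lambda_\eps$ above $z$, the only coincidence between variables is $x_1=y_1$, after reordering. The orbit of such a point under the symmetric groups is free, $\zeta$ is regular on the orbit, and $\zeta$ is nonzero at the point itself. By interpolation, some element of $J$ does not vanish there.

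Thus $z$ is outside the support of the finite $\Lambda_\del$-module $\Lambda_\eps/J$, and some $a\in\Lambda_\del$ with $a(z)\neq0$ annihilates this module. Then $a\Delta=0$. Since $a$ is nonzero in the domain $\Lambda_{\eps^+}$, we get $\Delta=0$.
\end{proof}

\subsection{The critical CoHA}

The critical CoHA of \cite[\S7]{KS11} and \cite{Dav17} is defined by vanishing cycles instead of rapid decay cohomology. We make the usual assumption that $\tr W$ has no nonzero critical values.

\begin{prop}\label{prop:crit}
For trivial stability, Theorem \ref{thm:L} holds for critical CoHAs. So does Theorem \ref{thm:U}, if $W$ contains neither $c$ nor $d$.
\end{prop}

\begin{proof}
In both cases all the potentials are pulled back from the space $R_\del^\circ$ of non-special arrows. We may omit $g_h$ in Lemma \ref{lem:sliceU}, so that $j$ commutes with the projections to $R^\circ_\del$.

The vanishing cycle complex is, up to shift, the restriction of $R\Gamma_{\{w\geq0\}}\Z$ to $\{w=0\}$. For $K=K_\del$ or $K_\eps$, the critical cohomology of $R^\circ_\del$ is therefore
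\[
  \varinjlim_A\ \rH^K_\bullet(\{w\geq0\}\setminus A),
\]
where $A$ runs over the closed $K_\del$-invariant subsets of $R^\circ_\del$ contained in $\{w>0\}$. Vanishing cycles commute with smooth pullback. So the preimages of the same sets compute the critical cohomology of the product of $R^\circ_\del$ with a vector space.

The Thom--Sebastiani map is induced by the external product of classes with supports; see \cite[\S2.1]{LR24}. Given $A'$ and $A''$, let $A$ be the set of extensions in $R^\circ_\del$ of pairs in $(A'\times\{w\geq0\})\cup(\{w\geq0\}\times A'')$. It lies in $\{w>0\}$, and it is closed because $\pi$ is proper. The critical product is \eqref{eq:product}, with a restriction to the complement of $\pi^{-1}(A)$ inserted before $\pi_*$.

Now use the preimages of $\{w\geq0\}\setminus A$ in place of $\{w\geq-t\}$ in Propositions \ref{prop:models} and \ref{prop:slicing}. There are no unstable strata, so the HN induction is not needed. Every other step commutes with open restriction and with filtered colimits.
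\end{proof}

\section{Obstructions}

In this section the stability is trivial.

\subsection{A potential which cannot be unlinked}

Here we use rational coefficients. Rapid decay cohomology $\rH^n(X,F)$ has a functorial weight filtration \cite[\S4]{KS11}, inherited from the direct image $F_*\mathbb Q_X$ of mixed Hodge modules. If $X$ is smooth its weights are at least $n$, and if $F$ is also proper it is pure of weight $n$. The DT series is
\[
  \bbA_{Q,W}=\sum_\del(-q^{1/2})^{\chi_Q(\del,\del)}x^\del\sum_{n,m}(-1)^nq^{m/2}\dim\gr_m\rH^n_{\GL_\del}(R_\del,\tr W).
\]
Replacing $q^{m/2}$ by $q^{n/2}$ gives the Poincar\'e series. We need the following fact, whose proof is a variant of the classical argument bounding reducible fibres of a polynomial \cite{Ste89}.

\begin{lem}\label{lem:stein}
Let $F$ be a nonconstant polynomial on $\C^N$ with $r$ distinct irreducible factors. Then $\rH^0(\C^N,F)=0$, and $\rH^1(\C^N,F)$ is pure of weight $1$. If $\rH^1(\C^N,F)=0$, the weight $2$ part of $\rH^2(\C^N,F)$ has dimension at least $r-1$.
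\end{lem}

\begin{proof}
We have $\rH^n(\C^N,F)=\widetilde\rH^{n-1}(F^{-1}(t))$ for $\re t\ll0$, so $\rH^0$ vanishes. Factor $F=P\circ G$, where $P$ is a polynomial in one variable and the polynomial $G$ has connected general fibre. Then $G^*\colon\rH^1(\C,P)\to\rH^1(\C^N,F)$ is an isomorphism. Its source is pure because $P$ is proper.

Suppose that $\rH^1=0$, so that the general fibre of $F$ is connected. The irreducible factors $F_i$ give cycle classes of weight $2$ in $\rH^2_{\{F=0\}}(\C^N)$. Their images in $\rH^2(\C^N,F)=\rH^1(F^{-1}(t))$ are the classes of $d\log F_i$, up to a common scalar. If these satisfy a relation with integer coefficients $n_i$, then $g=\prod_iF_i^{n_i}$ has a logarithm on a general fibre. It is then constant on that fibre, as one sees by restricting to curves. Hence $g$ is a rational function of $F$. Its divisor lies in $\{F=0\}$, so it is a scalar multiple of a power of $F$. The relations therefore have rank at most one.
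\end{proof}

\begin{thm}\label{thm:nogo}
Let $Q$ have the arrows $c\colon0\to1$, $d\colon1\to0$, $a\colon0\to2$, $b\colon2\to0$, and let $W=badc$. For every potential $W'$ on $Q^\UU$ we have
\[
  \bbA_{Q^\UU,W'}\big|_{x_\star=x_0x_1}\neq\bbA_{Q,W},
\]
and the same is true of the Poincar\'e series. Moreover, there is no graded $\Lambda_\del$-linear spectral sequence from $\cH_{Q^\UU,W'}$ to $\cH_{Q,W}$ whose differentials lower $\eps_\star$.
\end{thm}

\begin{proof}
The quiver $Q^\UU$ has arrows $a$, $b$, $a^\star\colon\star\to2$, $b_\star\colon2\to\star$ and the loop $h$. The vertex $1$ is isolated. We treat both kinds of series at once, and only use dimension vectors with $\del_1\leq1$. Let $I(\del)$ and $I'(\eps)$ be the coefficients of the series of $(Q,W)$ and $(Q^\UU,W')$, each divided by the corresponding coefficient for zero potential.

We first compute $I(n,1,1)$. Since $W$ is linear in $c$, dimensional reduction \cite[\S4.8]{KS11} replaces rapid decay cohomology by the Borel--Moore homology of $\{bad=0\}$. This variety has the strata
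\[
  \{d=0\},\qquad\{d\neq0,\ ad=0\},\qquad\{ad\neq0,\ b=0\},
\]
of codimensions $n$, $1$ and $n$. Their equivariant cohomologies are those of the classifying spaces of $\GL_n\times\GL_1^2$, $\GL_{n-1}\times\GL_1^2$ and $\GL_{n-1}\times\GL_1$. These are even and pure, so for both kinds of series
\begin{equation}\label{eq:I}
  I(n,1,1)=q^n+(1-q^n)(q+q^n-q^{n+1}).
\end{equation}

Suppose that the two series agree. Taking $\del_1=0$ gives $I'(ne_0+me_2)=1$, and adding $e_1$ does not change $I'$. Taking $\del_1=1$ then gives
\[
  I(n,1,m)=q^n+(1-q^n)\,I'\big((n-1)e_0+e_\star+me_2\big).
\]
Together with \eqref{eq:I} and $I(1,1,0)=1$, this forces
\begin{equation}\label{eq:forced}
  I'(e_\star)=1,\qquad I'(e_\star+e_2)=2q-q^2,\qquad I'(e_0+e_\star+e_2)=q+q^2-q^3 .
\end{equation}
If $I'(\eps)=1$ then $\rH^0\neq0$, so $\tr W'$ is constant on $R_\eps$ and hence zero. This applies to $e_\star$ and to $e_0+e_2$.

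Let $F=\tr W'$ on $R_{e_0+e_\star+e_2}=\C^5$. It is a polynomial in $h$, $ab$ and $a^\star b_\star$, and by the previous paragraph it vanishes when $a^\star=b_\star=0$. So it is divisible by $a^\star b_\star$.

By \eqref{eq:forced}, the series of its equivariant cohomology is $q+O(q^2)$. In particular $F\neq0$. Equivariant and ordinary cohomology agree up to the lowest degree in which they are nonzero. By Lemma \ref{lem:stein} and the bound on weights, the coefficient of $q^{1/2}$ shows that $\rH^1(\C^5,F)=0$. The coefficient of $q$ then shows that $F$ has at most two irreducible factors. These must be $a^\star$ and $b_\star$, so $F$ does not depend on $a$ and $b$. But then $I'(e_0+e_\star+e_2)=I'(e_\star+e_2)$, which contradicts \eqref{eq:forced}.

Finally, suppose there were a spectral sequence as in the statement. For $\del_1=0$ it has a single column, so $\tr W'=0$ whenever $\eps_\star=0$. For $\del_1=1$, its only differential maps the column $\eps_\star=1$, which is a torsion $\Lambda_\del$-module, to the column $\eps_\star=0$, which is $\Lambda_\del$ itself. This map is zero. So the Poincar\'e series would agree for $\del_1\leq1$, which we have just excluded.
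\end{proof}

\subsection{Higher differentials}

\begin{thm}\label{thm:long}
For each $n\geq1$ there is a quiver with potential $(Q,W)$ on two vertices such that $\partial_n\neq0$, both for the linking of $(Q,W)$ and for the unlinking of $(Q^\TT,W)$.
\end{thm}

\begin{proof}
Put $N=n^2$. Let $A$ be the algebra with vertices $0,1$, arrows $s_i\colon1\to0$ and $t_i\colon0\to1$ for $1\leq i\leq N$, and the relation $\sum_it_is_i=1$ at the vertex $1$. Present $A\otimes\Mat_n(\C)$ by a quiver on the same two vertices, with loops for the matrix units and finitely many relations $r_l$. We obtain $Q$ by adding an arrow $z_l$ opposite to each relation, and we set $W=\sum_lz_lr_l$.

Take $\del=(n,n)$. By Morita equivalence, the variety cut out by the relations is
\[
  Z=\GL_\del\times_{(\C^\times)^2}\Big\{(s,t)\in\C^{2N}\ \Big|\ \sum_it_is_i=1\Big\}.
\]
By polar decomposition, $Z$ is a $K_\del$-equivariant oriented vector bundle over $K_\del\times_{U(1)^2}S^{2N-1}$. Let $D$ be a locally closed $K_\del$-invariant set of matrices $d\in\Mat_n(\C)$. Each superlevel set of $w$ at a negative level is a vector bundle over $Z$. Over the complement of $Z$ it is a bundle of closed half-spaces, which has no Borel--Moore homology. So up to a fixed shift, and naturally in $D$,
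\[
  \rH^{K_\del}(R_\del(Q)\times D,w)\cong\rH_\bullet(\cX(D))\otimes\rH^\bullet(BU(1)),\qquad\cX(D)=(S^{2N-1}\times D)/U(1),
\]
where $U(1)$ acts on both factors by scalars and $\rH_\bullet$ is Borel--Moore homology.

Both spectral sequences come from filtrations $D_0\subset\dots\subset D_n$ by closed sets of matrices. To show that $\partial_n\neq0$, it suffices to find a class on $\cX(D_0)$ which is nonzero on $\cX(D_{n-1})$ and zero on $\cX(D_n)$.

For linking, $D_n$ is the closed unit ball, $D_{n-1}$ is its boundary, and $D_0=U(n)$. The space $\cX(D_{n-1})$ is an oriented $S^{2N-1}$-bundle over $D_{n-1}/U(1)=\mathbb P^{N-1}$. Its Euler class vanishes for dimension reasons, so the class of a fibre is nonzero. The fibre over the identity matrix lies in $\cX(D_0)$. Its class has odd degree, so it vanishes on the compact space $\cX(D_n)\simeq\mathbb P^{N-1}$.

For unlinking, $D_n=\Mat_n(\C)$, $D_{n-1}=\{\det=0\}$ and $D_0=\{0\}$. Consider the Gysin sequence
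\[
  \rH^{U(1)}_{2N}(D)\xrightarrow{\ x^N\ }\rH_0^{U(1)}(D)\longrightarrow\rH_{2N-2}(\cX(D)),
\]
where $x$ generates $\rH^2(BU(1))$. For $D=D_n$ the class of the origin in the middle group is $x^N[D_n]$. It is nonzero, and it maps to zero on $\cX(D_n)$. For $D=D_{n-1}$ the class of the origin is therefore nonzero as well, while the first group vanishes because $\dim_{\mathbb R}D_{n-1}<2N$. So its image on $\cX(D_{n-1})$ is nonzero.
\end{proof}

\end{document}
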